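\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\pt}{\tilde p}
\newcommand{\kt}{\tilde k}

\begin{document}

\title{Two-Loop Dynamics of\\ Non-Commutative Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the divergences of the propagator of $U(N)$ non-commutative Yang-Mills theory at two loops, for any $N$, any gauge parameter and any invertible $\theta$. The $U(1)$ and $SU(N)$ fields need the same local counter term. In addition there is one logarithmic divergence, from graphs of genus one, and we compute its coefficient. It is non-local unless $\theta$ is self-dual or anti-self-dual. For generic $\theta$, therefore, the known one-loop renormalizability does not extend to two loops. We also compute the two-loop coefficient of the UV/IR pole. In the 't~Hooft limit it gives the photon dispersion relation at next-to-leading order, which we show to be independent of the gauge parameter. Bose-Fermi degeneracy removes the pole at one loop but in general not at two.
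\end{abstract}

\section{Introduction and Conclusions}

Gauge theories on Moyal space arise as limits of open string theory \cite{SW}, and their perturbation series is organized by the topology of ribbon graphs. A planar graph depends on $\theta$ only through a phase of the external momenta \cite{GO,Filk}. In a non-planar graph the phase cuts off the loop integrals, and the would-be divergences return as singularities at small momentum \cite{MRS,Hayakawa,MST}.

At one loop the theory is well understood. Armoni \cite{Armoni}, extending the $U(1)$ result of \cite{MaSa}, showed that the $U(1)$ field (the photon) and the $SU(N)$ gluons need the same counter terms, so that a single coupling runs. The four-point function was treated in \cite{BS}. Only the photon propagator has a non-planar correction. It contains a pole in $\theta p$ which is gauge independent, makes one polarization tachyonic \cite{MST,Ruiz}, and belongs to an effective action of open Wilson lines \cite{VR,AL}.

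Less is known at higher orders. Scalar theories were studied at two loops in \cite{ABK,KKRS}, and a convergence theorem for massive propagators was proven in \cite{CR}. For the gauge theory it has long been expected that inserting the pole in a second loop spoils renormalizability \cite{Ruiz,AL}; see the review \cite{HMW}. The closest work is that of Nicholson \cite{Nicholson}, who studied two-loop graphs in a Wilsonian matrix formulation, found divergences of mixed UV/IR type, and argued that they obstruct renormalization. We are not aware of an evaluation of the two-loop divergence of the propagator, or of the two-loop dispersion relation.

Power counting does not decide the first question. The photon coupling vanishes at zero momentum, which softens the insertion. What remains could cancel among the graphs, or be local, or be removable by a choice of gauge. As we shall see, for generic $\theta$ none of this happens.

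We work in Euclidean space with the action
\begin{equation}
S=\frac12\int d^4x\ \tr F_{\mu\nu}\star F_{\mu\nu},\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-ig[A_\mu,A_\nu]_\star ,
\end{equation}
where $[x^\mu,x^\nu]_\star=i\theta^{\mu\nu}$. We split $A=B+Q$ and use the background field gauge \cite{Abbott} with parameter $\xi$. We write
\begin{equation}
\pt^\mu=\theta^{\mu\nu}p_\nu,\qquad a=\frac{g^2N}{16\pi^2},\qquad
P_{\mu\nu}=\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}.
\end{equation}

Our results are as follows. In section 2 we sort the two-loop graphs into planar, cylinder and torus graphs. The first two types are made finite by a counter term common to the photon and the gluons, as planar equivalence leads one to expect. In section 3 we find the pole of the photon self-energy through two loops, for any $N$:
\begin{equation}\label{res1}
\Pi^C_{\mu\nu}\ \longrightarrow\ -16a\,\big[1-(2\xi-1)a\big]\,\frac{\pt_\mu\pt_\nu}{\pt^4}.
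\end{equation}
In section 4 we show that for invertible $\theta$ the torus graphs, with an infra-red regulator $m$, contribute to the self-energy of every $U(N)$ gauge boson
\begin{equation}\label{res2}
\Pi^T_{\mu\nu}=\frac{8a^2}{N^2}\,R_{\mu\nu}(p)\,\ln\frac1{m^2}+\mbox{finite},
\end{equation}
\begin{equation}\label{R}
R_{\mu\nu}=\Big\langle (p\cdot n)^2\Big[\Big(1-\frac{4(p\cdot n)^2}{p^2}\Big)P_{\mu\nu}
-(3+\xi)(Pn)_\mu(Pn)_\nu\Big]\Big\rangle .
\end{equation}
Here $n=\kt/|\kt|$, and the average is over the directions of $k$. In section 5 we prove that $R_{\mu\nu}$ is not a polynomial in $p$, for any $\xi$, unless $\theta$ is (anti-)self-dual. No local counter term can then remove it. We also show that at $N\to\infty$, where (\ref{res2}) drops out, the photon polarized along $\pt$ has its pole at
\begin{equation}\label{res3}
p^2=\frac{16\,a(\mu_0)}{\pt^2}\Big[1-\frac43\,a(\mu_0)+\dots\Big],\qquad
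\mu_0=\frac{2e^{-\gamma_E}}{|\pt|},
\end{equation}
where $a(\mu)$ is the $\overline{\rm MS}$ coupling. The gauge parameter in (\ref{res1}) cancels from (\ref{res3}). We end with adjoint matter.

All statements concern the two-point function at fixed order. We do not address higher-point functions or resummations.

Our conventions are $\tr t^Xt^Y=\frac12\delta^{XY}$, $t^0=1/\sqrt{2N}$, $\lambda=g^2N$, $\eta=\xi-1$, $d=4-2\epsilon$ and $\int_k=\int d^dk/(2\pi)^d$. The inverse propagator of $B$ is $\delta^{XY}p^2P_{\mu\nu}+\Pi^{XY}_{\mu\nu}$. Our $\pt$ is twice that of \cite{Armoni}. We always take $\pt\neq0$.

\section{The three types of two-loop corrections}

If the two external legs of a two-loop 1PI graph are erased, what is left is a sunset or a figure-eight vacuum graph. As a ribbon graph it has either three faces and genus zero, or one face and genus one. Each external leg is attached to a face, so there are three possibilities:
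\begin{center}
\begin{tabular}{lll}
planar: & genus zero, legs on the same face, & $g^4N^2\,\tr t^Xt^Y$,\\
cylinder: & genus zero, legs on different faces, & $g^4N\,\tr t^X\,\tr t^Y$,\\
torus: & genus one, & $g^4\,\tr t^Xt^Y$.
\end{tabular}
\end{center}
One-loop graphs, with or without counter terms, are of the first two types. Thus
\begin{equation}
\Pi^{XY}=\delta^{XY}\,(\Pi^P+\Pi^T)+\delta^{X0}\delta^{Y0}\,\Pi^C .
\end{equation}

The planar two-point graphs carry no phase. In commutative $SU(N)$ theory the two-loop self-energy is exactly proportional to $N^2$, and so it equals its planar part. Hence $\Pi^P$ is the commutative $SU(N)$ self-energy. By \cite{Abbott} it is made finite by the one-loop renormalization of $\xi$ together with
\begin{equation}\label{ZB}
Z_B=1+\frac{11}{3}\frac{a}{\epsilon}+\frac{17}{3}\frac{a^2}{\epsilon},\qquad Z_g=Z_B^{-1/2}.
\end{equation}

Consider next the cylinder graphs. Let the legs be on faces 1 and 2. Assign a momentum $k_i$ to face $i$, so that a line between faces $i$ and $j$ carries $k_i-k_j$, up to a multiple of $p$. The phase is $e^{ik\cdot\pt}$, where $k=k_1-k_2$ is the momentum that circulates between the two legs \cite{Filk,MRS}. Shifts of $k$ by $p$ do not affect it, since $p\cdot\pt=0$. We integrate over $k_3$ first and add the graphs with a one-loop counter term. The two-loop part of $\Pi^C$ is then
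\begin{equation}\label{cyl}
\Pi^{C,2}_{\mu\nu}=\int_k e^{ik\cdot\pt}\,f_{\mu\nu}(k,p).
\end{equation}

The $k_3$ integral contains no phase. It is a planar one-loop 1PI function with two, three or four legs, and its pole is cancelled by the one-loop counter terms. The only exception is the figure-eight whose loops enclose faces 1 and 2. There $k_3$ runs through four propagators and the integral converges. So $f$ is finite, and it is homogeneous of degree $-2$ up to logarithms.

The function $f$ is also locally integrable in $k$. Two propagators with the same momentum $l=k,\,k\pm p$ occur only on the two sides of a planar self-energy, which is $O(l^2\ln l^2)$. The singularities are therefore at most $1/l^2$ times logarithms. At large $k$ the integral (\ref{cyl}) converges by Identity A of Appendix B. The cylinder graphs thus need no new counter term, and (\ref{ZB}) applies to the photon as well as to the gluons.

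\section{Corrections to the photon propagator}

We now extract the leading term of (\ref{cyl}) for small
\begin{equation}
z=p^2\pt^2 .
\end{equation}
We may treat $p$ and $\pt$ as independent orthogonal vectors and send $p\to0$.

This limit can be taken in $f$. The region $|k|\lesssim3|p|$ contributes $O(p^2)$, by homogeneity and local integrability. Here and in the next two estimates we omit logarithms. For $|k|\gtrsim3|p|$, note that a line on face 3 borders only one of the faces 1 and 2, and so carries at most one external leg. A soft region of the $k_3$ integral therefore behaves at worst like $\int d^4l\,(|l|+|p|)/(l^2(l+p)^2)$, which converges linearly. It follows that $f(k,p)-f(k,0)=O(|p||k|^{-3})$, with one more power of $1/|k|$ for each $k$ derivative. Identity A gives
\begin{equation}\label{limit}
\Pi^{C,2}_{\mu\nu}=\int_k e^{ik\cdot\pt}f_{\mu\nu}(k,0)+O\big(z^{1/2}/\pt^2\big).
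\end{equation}

There is no need to compute $f(k,0)$ graph by graph. In the background gauge all derivatives are covariant. In the commutative theory, whose ribbon graphs have the same integrands, a constant background $gB={\rm diag}(b_1,\dots,b_N)$ just shifts the momentum of a face of colour $i$ by $b_i$. The sum over all ways of attaching a zero-momentum leg to a face is therefore the derivative of the vacuum integrand with respect to the momentum of that face. The same shifted vacuum graphs give the thermal potential of the Polyakov loop \cite{Belyaev,DGK}, and we borrow this device from there.

The genus-zero vacuum energy is
\begin{equation}\label{vac}
\sum_{i,j}\int_k\frac{d-2}{2}\ln (k+b_{ij})^2
+g^2\sum_{i,j,l}\int_{k,q}v(k+b_{ij},\,q+b_{jl},\,r+b_{li}),
\end{equation}
where $b_{ij}=b_i-b_j$, $k+q+r=0$, and $v$ is symmetric in its arguments. In Appendix A we find
\begin{equation}\label{v}
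v\simeq\frac{(d-2)^2}{4}\,\frac1{k^2q^2}-\eta\,(d-2)\,\frac{k\cdot q}{k^4q^2},
\end{equation}
where $\simeq$ means equality after averaging over permutations of $k,q,r$. The one-loop term in (\ref{vac}) depends neither on $\xi$ nor, at fixed $b$, on $g$. The counter term graphs therefore vanish at $p=0$.

For the photon every $b_i$ equals $gB^0/\sqrt{2N}$. The cylinder graphs are the terms of (\ref{vac}) that are linear in the shifts of two different faces. There is one pair of faces at one loop and there are three pairs at two loops. After the integration over the third face the integrand depends only on $k_1-k_2$, so $\partial_{k_1}\partial_{k_2}\to-\partial_k\partial_k$. Through two loops,
\begin{equation}\label{PC}
\Pi^C_{\mu\nu}\to-\lambda\int_ke^{ik\cdot\pt}\,\partial_\mu\partial_\nu\big[\ln k^2+\lambda\,U(k)\big],
\qquad U(k)=3\int_q v(k,q,r).
\end{equation}

Only one third of the permutations in (\ref{v}) contribute to $U$, namely those in which both $q$ and $r$ appear in the denominator. The others give scaleless integrals. Using Identity B,
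\begin{align}
U(k)&=\int_q\Big[\frac{(d-2)^2}{4q^2r^2}-\eta(d-2)\frac{q\cdot r}{q^4r^2}\Big]
=\frac{(d-2)^2}{4}\,(1+2\eta)\int_q\frac{1}{q^2r^2}\nonumber\\
&=-\frac{1+2\eta}{16\pi^2}\,\ln k^2+\mbox{constant}+O(\epsilon).\label{U}
\end{align}
The pole in $\epsilon$ sits in the constant, which the derivatives remove. We integrate (\ref{PC}) by parts and use $\int_ke^{ik\cdot x}\ln k^2=-1/(\pi^2x^4)$. The result is
\begin{equation}\label{pole}
\Pi^C_{\mu\nu}\to-\frac{\lambda}{\pi^2}\,\big[1-(1+2\eta)\,a\big]\,\frac{\pt_\mu\pt_\nu}{\pt^4},
\end{equation}
which is (\ref{res1}). The first term is the known one-loop pole \cite{Hayakawa,MST}. Its gauge independence \cite{Ruiz} is lost at two loops. We shall see in section 5 that the position of the pole of the propagator is nevertheless independent of $\xi$.

\section{Corrections to the gluon propagator}

We turn to the torus graphs. They are the first $\theta$-dependent correction to the $SU(N)$ propagator, and they contribute equally to the photon. In this section $d=4$, $\theta$ is invertible and $p\neq0$ is fixed. We replace each denominator $l^2$ by $l^2+m^2$, and we define the integrals with a smooth ultra-violet cutoff which is removed at fixed $m$.

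Call the lines of the underlying vacuum graph {\em chains}. The sunset has three chains, with momenta $k_1+k_2+k_3=0$, and the figure-eight has two. The propagators on chain $i$ carry $k_i$ plus a multiple of $p$. The phase is $e^{\pm ik_1\cdot\kt_2}$, times phases linear in the $k_i$.

Let $j=0,1,2$ be the number of external legs attached to the interior of a given chain. If the chain is removed, a one-loop subgraph with $4-j$ legs remains. This subgraph is a cylinder, and the chain joins its two boundaries.

Two propagators on a chain have the same momentum only if $j=2$. In that case the subgraph is the non-planar one-loop self-energy, so the two ends of the chain are $U(1)$ fields. Call their momentum $k$. A $U(1)$ field of momentum $k$ couples to a field of momentum $p$ and any colour with strength
\begin{equation}\label{coupling}
g\sqrt{2/N}\,\sin(p\cdot\kt/2).
\end{equation}
We always sum over the sides from which the two legs are attached to such a chain. The double pole $1/k^4$ is then accompanied by $\sin^2(p\cdot\kt/2)=O(k^2)$.

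Choose a smooth function $\chi(k)$ of compact support, equal to 1 on a ball that contains all the poles. Insert $1=\chi(k_i)+(1-\chi(k_i))$ for each chain. This splits the integral into three kinds of regions.

{\bf All chain momenta large.} The integrand is the bilinear phase times a smooth function. That function and all its derivatives are bounded by a fixed power of the momenta, uniformly for $0\le m\le1$. The phase is reproduced by the operator
\[
\frac{1}{1+\kt_1^2+\kt_2^2}\,\big(1-\partial_{k_1}^2-\partial_{k_2}^2\big).
\]
Since $\theta$ is invertible, repeated integration by parts makes the integral absolutely convergent. There is no overall divergence, and the limit $m\to0$ exists.

{\bf All chain momenta bounded.} Since double poles come with the factor $\sin^2$, the integrand is bounded by a sum of terms ${\rm const}/(l_1^2l_2^2l_3^2)$. Here $l_i$ is $k_i$ shifted by a multiple of $p$, and the factor $l_3^2$ is absent for the figure-eight. The $k_2$ integral of such a term is at most logarithmic in $k_1$, so the $k_1$ integral converges. Again the limit $m\to0$ exists.

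{\bf One chain momentum $k$ bounded, the rest large.} Integrate first over the loop momentum $q$ of the complementary subgraph. Its integrand is smooth and of degree at most $j-4$ at large $q$. The integral is a Fourier transform, evaluated at $y=\pm\kt$ up to a multiple of $\pt$. By Identity A it is $O(\ln|y|)$ for $j=0$ and $O(1/|y|)$ for $j=1$, uniformly in $m$. In both cases the chain has only simple poles. The $k$ integrand is at worst $|k-k_0|^{-3}$ near any point $k_0$, which is integrable.

For $j=2$ we have $y=\pm\kt$, and the chain is $O(1/k^2)$. Terms of degree $-3$ or less in $q$ are again integrable. This disposes of ghost chains, since one vertex of the ghost self-energy is proportional to $k$. For a gluon chain only the term of degree $-2$ is left, that is, the integrand of the subgraph at $k=m=0$. Up to a smooth function its Fourier transform is the one-loop pole
\begin{equation}\label{one}
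-\frac{\lambda}{\pi^2}\,\frac{\kt_\alpha\kt_\beta}{\kt^4}.
\end{equation}
The subgraph has only quantum legs, so it is the self-energy of the ordinary covariant gauge. Its pole is (\ref{one}) for every $\xi$ \cite{Ruiz}; see also Appendix A.

We conclude that the only possible divergence is that of the one-loop self-energy in which a soft photon propagator is replaced by
\begin{equation}\label{dD}
\delta D_{\alpha\beta}(k)=\frac{\lambda}{\pi^2}\,\frac{n_\alpha n_\beta}{\kt^2\,(k^2+m^2)^2},
\qquad n=\frac{\kt}{|\kt|}.
\end{equation}
The longitudinal parts of the two propagators have dropped out, because $k\cdot\kt=0$. The divergence is logarithmic, so we may expand the sine in (\ref{coupling}) and set $k=m=0$ in the other factors. The errors are again integrable.

Let us compute these factors. At $k=0$ the soft photon acts as a constant shift $p\to p+b$, where $b$ is parallel to $n$ and includes the coupling (\ref{coupling}). Put $H(p)=p^2\delta-pp$. For the modes of $B$ and $Q$ with momentum $p$, twice the Lagrangian is
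\begin{equation}\label{L}
(B+Q)\cdot H(p+b)\cdot(B+Q)+\frac1\xi\,(p\cdot Q-b\cdot B)^2 .
\end{equation}
The term $b\cdot B$ appears because the soft photon is part of the quantum field in $D_\mu[B]Q_\mu$. Take $p\cdot B=0$. The term of order $b^2B^2$ is
\[
b^2B^2-(1-1/\xi)(b\cdot B)^2 .
\]
The term of order $bBQ$ is $2Q\cdot w$, with
\[
w=2(p\cdot b)\,B-(1+1/\xi)(b\cdot B)\,p .
\]
Exchange of $Q$, with the propagator (\ref{prop}), gives
\[
-w\cdot D(p)\cdot w=-\frac{4(p\cdot b)^2}{p^2}B^2-\xi\,(1+1/\xi)^2(b\cdot B)^2 .
\]
The sum of the two contributions is $b^2\,B\cdot T\cdot B$, where
\begin{equation}\label{T}
T_{\mu\nu}=\Big(1-\frac{4(p\cdot n)^2}{p^2}\Big)P_{\mu\nu}-(3+\xi)\,(Pn)_\mu(Pn)_\nu .
\end{equation}
For a longitudinal leg, $B=p$, one has $w=-p^2Pb-(p\cdot b)\,p/\xi$. The exchange then cancels the contact term, so $T$ is transverse.

Combining (\ref{coupling}), (\ref{dD}) and (\ref{T}),
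\begin{align}
\Pi^T_{\mu\nu}&=\frac{2g^2}{N}\,\frac{\lambda}{\pi^2}\int_k\chi(k)\,
\frac{(p\cdot n)^2}{4}\,\frac{T_{\mu\nu}}{(k^2+m^2)^2}+\mbox{finite}\nonumber\\
&=\frac{g^4}{32\pi^4}\,\big\langle(p\cdot n)^2\,T_{\mu\nu}\big\rangle\,\ln\frac1{m^2}+\mbox{finite},
\end{align}
which is (\ref{res2}). The divergence comes from $k\to0$ together with $q\sim1/|\kt|\to\infty$. It is of the mixed type described for scalars in \cite{MRS}.

\section{Renormalizability and gauge invariance}

At fixed $m$ the only divergences are those of section 2. The photon and the gluons share the factor (\ref{ZB}), as background gauge invariance with a single coupling requires. The corresponding beta function is
\begin{equation}
\beta(g)=-\frac{11}{3}\,\frac{Ng^3}{(4\pi)^2}-\frac{34}{3}\,\frac{N^2g^5}{(4\pi)^4},
\end{equation}
for all $N\geq1$. The question is whether $m$ can be removed.

A local counter term adds a polynomial in $p$ to the self-energy. We allow it to break rotation invariance and to depend on $\theta$ in any way. Choose axes in which the independent non-zero components of $\theta$ are $\theta^{12}=\theta_1$ and $\theta^{34}=\theta_2$. For $p=(p_1,0,p_3,0)$,
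\begin{equation}\label{R22}
R_{22}=\langle(p\cdot n)^2\rangle-(3+\xi)\langle(p\cdot n)^2n_2^2\rangle
-4\,\frac{\langle(p\cdot n)^4\rangle}{p_1^2+p_3^2}.
\end{equation}
The first two terms are polynomials, and the third does not depend on $\xi$. Let $s=n_1^2+n_2^2$. The angles of $n$ in the two planes are uniformly distributed, so
\[
\langle(p\cdot n)^4\rangle=\frac38\,\big\langle s^2p_1^4+4s(1-s)\,p_1^2p_3^2+(1-s)^2p_3^4\big\rangle .
\]
This is divisible by $p_1^2+p_3^2$ only if it vanishes at $p_3^2=-p_1^2$, that is, only if
\begin{equation}\label{cond}
\langle s(1-s)\rangle=\frac16 .
\end{equation}

For a unit vector $k$ the variable $u=k_1^2+k_2^2$ is uniform on $[0,1]$, and
\[
\frac{s}{1-s}=\frac{\theta_1^2}{\theta_2^2}\,\frac{u}{1-u}.
\]
Write $u=\sigma(t)=1/(1+e^{-t})$ and $\tau=\ln(\theta_1^2/\theta_2^2)$. Then $s=\sigma(t+\tau)$ and $\sigma'=\sigma(1-\sigma)$. By the Cauchy-Schwarz inequality,
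\begin{equation}
\langle s(1-s)\rangle=\int dt\,\sigma'(t)\,\sigma'(t+\tau)\ \le\ \int dt\,\sigma'(t)^2=\frac16 ,
\end{equation}
with equality only for $\tau=0$.

Thus for $|\theta_1|\neq|\theta_2|$ the divergence (\ref{res2}) is non-local for every $N$ and every $\xi$, and {\em no local counter term makes the two-loop propagator finite}. This is not special to the background gauge. In the ordinary covariant gauges, one of which was used in \cite{Armoni}, the term $b\cdot B$ is absent from (\ref{L}). This only replaces $3+\xi$ by $1+\xi$ in (\ref{R22}).

For $|\theta_1|=|\theta_2|$ the vector $n$ is uniform on the sphere. Using $\langle n_1^2\rangle=\frac14$, $\langle n_1^4\rangle=\frac18$ and $\langle n_1^2n_2^2\rangle=\frac1{24}$ we get
\begin{equation}
\Pi^T_{\mu\nu}=-\frac{9+\xi}{3}\,\frac{a^2}{N^2}\,p^2P_{\mu\nu}\,\ln\frac1{m^2}+\mbox{finite}.
\end{equation}
The divergence is present for all $\xi\ge0$, but it is local and gauge dependent. The two-point function alone does not decide whether this special case is renormalizable.

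Let us now take $N\to\infty$ at fixed $a$ and $m$, so that the torus graphs drop out. The remaining graphs depend on $\theta$ only through $\pt$, and $\theta$ may have any rank. By (\ref{pole}), the inverse propagator of the photon polarized along $\pt$ vanishes at $z\approx16a$. At that point the one-loop terms of order $p^2$ are as large as the two-loop pole, so we need them as well.

At $\xi=1$ the one-loop photon self-energy was computed in \cite{MR}, eqs.~(2.10)--(2.16). In our normalization and in the $\overline{\rm MS}$ scheme it reads
\begin{align}
\Pi^{(1)}_{\mu\nu}={}&a\,p^2P_{\mu\nu}\Big\{-\frac13+\int_0^1d\alpha\,\big[4-(1-2\alpha)^2\big]
\Big[\ln\frac{M^2}{\mu^2}+2K_0(M|\pt|)\Big]\Big\}\nonumber\\
&-8a\,\frac{\pt_\mu\pt_\nu}{\pt^2}\int_0^1d\alpha\,M^2K_2(M|\pt|),
\end{align}
with $M^2=\alpha(1-\alpha)p^2$. We expand it using
\[
2K_0(y)=-\ln(y^2e^{2\gamma_E}/4)+\dots,\qquad K_2(y)=\frac2{y^2}-\frac12+\dots,
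\]
and add the $\xi$ dependence derived in Identity C. This gives
\begin{equation}\label{oneloop}
\Pi^{(1)}_{\mu\nu}=-a\,p^2P_{\mu\nu}\Big(\frac{11}3L+\frac13\Big)
+a\,\frac{\pt_\mu\pt_\nu}{\pt^2}\Big[-\frac{16}{\pt^2}+\Big(\frac23-2\eta\Big)p^2\Big]+O(ap^2z\ln z),
\end{equation}
where $L=\ln(\mu^2/\mu_0^2)$. Adding the tree term and the two-loop part of (\ref{pole}), the inverse propagator along $\pt$, multiplied by $\pt^2$, is
\begin{equation}
z\Big[1-a\Big(\frac{11}3L-\frac13+2\eta\Big)\Big]-16a\,\big[1-a(1+2\eta)\big].
\end{equation}
The one- and two-loop terms that we have dropped are $O(az^2)$ and $O(a^2z^{1/2})$, up to logarithms. The zero is at
\begin{equation}\label{disp}
z=16a\,\Big[1+a\Big(\frac{11}3L-\frac43\Big)+o(a)\Big].
\end{equation}

The gauge parameter has cancelled. This is a real check, since the two $\eta$ terms come from independent calculations: a two-loop vacuum integrand and a one-loop determinant. The $\mu$ dependence cancels too, because $da/d\ln\mu^2=-\frac{11}3a^2$. Setting $\mu=\mu_0$ gives (\ref{res3}). In Minkowski space with spatial $\theta$ the result is
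\begin{equation}
E^2=\vec p^{\,2}-\frac{g^2N}{\pi^2\,\pt^2}\Big(1-\frac{g^2N}{12\pi^2}+\dots\Big),\qquad g=g(\mu_0).
\end{equation}
The tachyon survives at next-to-leading order, and its strength is set by the coupling at the ultra-violet scale $1/|\pt|$.

Finally, let us add $n_s$ real scalars and $n_f$ Majorana fermions, massless and in the adjoint representation, with gauge interactions only. (Induced quartic couplings are $O(g^4)$ and enter at the next order.) The argument of section 3 is unchanged. With the integrands of Appendix A it gives
\begin{equation}\label{matter}
\Pi^C_{\mu\nu}\to-16a\,\Big[\frac h2-a\Big(1+\frac54n_s-n_f+\eta h\Big)\Big]\frac{\pt_\mu\pt_\nu}{\pt^4},
\end{equation}
where $h=2+n_s-2n_f$ is the excess of bosonic over fermionic states. For ${\cal N}=1$ super Yang-Mills, $n_s=0$ and $n_f=1$, both the one-loop and the two-loop terms vanish, which is another check. For a general degenerate spectrum, $h=0$, we are left with the gauge independent pole
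\begin{equation}
\Pi^C_{\mu\nu}\to12\,n_s\,a^2\,\frac{\pt_\mu\pt_\nu}{\pt^4}.
\end{equation}
The simplest example is $n_s=n_f=2$. Bose-Fermi degeneracy by itself therefore only postpones the pole by one order. In these models it returns with the non-tachyonic sign.

\section{Appendix A - Feynman rules and vacuum graphs}

The gauge fixing and ghost terms are
\[
\int d^4x\ \tr\Big(\frac1\xi(D_\mu Q_\mu)^2+2D_\mu\bar c\star\big(D_\mu c-ig[Q_\mu,c]_\star\big)\Big),
\]
with $D_\mu=\partial_\mu-ig[B_\mu,\,\cdot\,]_\star$. Without colour factors and phases, the propagator and the cubic vertex of $Q$ are
\begin{equation}\label{prop}
D_{\mu\nu}(k)=\frac{\delta_{\mu\nu}}{k^2}+\eta\,\frac{k_\mu k_\nu}{k^4},\qquad
V_{\mu\nu\rho}=\delta_{\mu\nu}(k-q)_\rho+\delta_{\nu\rho}(q-r)_\mu+\delta_{\rho\mu}(r-k)_\nu .
\end{equation}
The two-loop vacuum graphs have the colour factor $g^2f^{XYZ}f^{XYZ}=g^2(N^3-N)$, whose $N^3$ term is the sum over three faces in (\ref{vac}). The figure-eight, the gluon sunset and the ghost sunset give
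\begin{align}
v\simeq{}&\frac14\big[\tr D(k)\,\tr D(q)-\tr\big(D(k)D(q)\big)\big]\nonumber\\
&-\frac1{12}V_{\mu\nu\rho}D_{\mu\mu'}(k)D_{\nu\nu'}(q)D_{\rho\rho'}(r)V_{\mu'\nu'\rho'}
-\frac12\,\frac{q\cdot D(k)\cdot r}{q^2r^2}.
\end{align}

At order $\eta^0$ we use $V^2=3(d-1)(k^2+q^2+r^2)$ and $q\cdot r\simeq-\frac16(k^2+q^2+r^2)$. The three graphs give
\[
\frac{d(d-1)-3(d-1)+1}{4k^2q^2}=\frac{(d-2)^2}{4k^2q^2}.
\]

At higher orders we use $k_\mu V_{\mu\nu\rho}=H_{\nu\rho}(r)-H_{\nu\rho}(q)$. Since $k_\mu q_\nu r_\rho V_{\mu\nu\rho}=0$, there is no $\eta^3$ term. Since $|k_\mu q_\nu V_{\mu\nu\rho}|^2=r^2\,(k^2q^2-(k\cdot q)^2)$, the $\eta^2$ terms of the first two graphs cancel. At order $\eta$ the identity
\[
|k_\mu V_{\mu\nu\rho}|^2+2(k\cdot q)(k\cdot r)=(d-2)(q^2-r^2)^2+k^2(q^2+r^2)
\]
leaves
\[
\frac{d-2}{4}\Big[\frac{2}{k^2q^2}-\frac{(q^2-r^2)^2}{k^4q^2r^2}\Big]\simeq-(d-2)\frac{k\cdot q}{k^4q^2}.
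\]
In the last step we used the symmetry $q\leftrightarrow r$ to replace $(q^2-r^2)^2/(q^2r^2)$ by $2(r^2-q^2)/q^2=2(k^2+2k\cdot q)/q^2$. This proves (\ref{v}). The two terms correspond to the two structures in the thermal potential \cite{DGK}.

In the same way each real scalar adds
\[
\frac{\tr D(k)}{2q^2}-\frac{(q-r)\cdot D(k)\cdot(q-r)}{4q^2r^2}
\simeq\frac{2d-3}{4k^2q^2}-\eta\,\frac{k\cdot q}{k^4q^2},
\]
and each Majorana fermion adds
\[
-\frac{q_\alpha r_\beta\,\tr(\gamma_\mu\gamma_\alpha\gamma_\nu\gamma_\beta)\,D_{\mu\nu}(k)}{4q^2r^2}
\simeq-\frac{d-2}{2k^2q^2}+2\eta\,\frac{k\cdot q}{k^4q^2}.
\]
The factor $1+2\eta$ in (\ref{U}) becomes $1+\frac54n_s-n_f+\eta h$, and the one-loop term is multiplied by $h/2$. This gives (\ref{matter}).

We also verify that (\ref{one}) holds for all $\xi$. In the ordinary covariant gauge, with a constant field $b$, the gluon operator is $H(q+b)+qq/\xi$. Its determinant is $\xi^{-1}[(q+b)^2]^{d-2}\,[q\cdot(q+b)]^2$. The ghost operator $q\cdot(q+b)$ cancels the last factor. The one-loop integrand is thus the same as in (\ref{vac}).

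\section{Appendix B - Loop identities}

{\bf Identity A.} Let $\phi(q)$ be smooth on $\mathbb R^4$, with $|\partial^\beta\phi|\le C_\beta(1+|q|)^{j-4-|\beta|}$ for every multi-index $\beta$, where $j=0,1$ or $2$. Then $\int_qe^{iq\cdot y}\phi(q)$ exists for $y\neq0$. As $y\to0$ it is $O(|y|^{-j})$ for $j=1,2$ and $O(\ln|y|)$ for $j=0$.

To see this, split the integral smoothly at $|q|\sim1/|y|$. The inner part obeys the bound in absolute value. In the outer part integrate by parts $K>j$ times. This gives $|y|^{-K}\int_{1/|y|}^\infty dq\,q^{j-1-K}=O(|y|^{-j})$. Logarithms in the bounds on $\phi$ only add logarithms to the result.

\medskip
{\bf Identity B.} With $r=-k-q$,
\[
J\equiv\int_q\frac1{q^2r^2}=\frac1{16\pi^2}\Big(\frac1\epsilon-\ln k^2+{\rm const}\Big)+O(\epsilon),\qquad
\int_q\frac{q\cdot r}{q^4r^2}=-\frac{d-2}2\,J .
\]
The second formula follows from $2q\cdot r=k^2-q^2-r^2$ and the standard relation $\int_q1/(q^4r^2)=-(d-3)J/k^2$. For $x\neq0$ and $d=4$, a Schwinger parameter gives
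\[
\int_ke^{ik\cdot x}\ln k^2=-\frac1{\pi^2x^4},\qquad
\int_ke^{ik\cdot x}\frac{k_\mu}{k^4}=\frac{ix_\mu}{8\pi^2x^2}.
\]

\medskip
{\bf Identity C.} The one-loop photon self-energy satisfies
\begin{equation}\label{idC}
\Pi^{(1)}_{\mu\nu}(\xi)-\Pi^{(1)}_{\mu\nu}(1)=-2\eta\,a\,p^2\,\frac{\pt_\mu\pt_\nu}{\pt^2}+O(ap^2z\ln z).
\end{equation}

Here $D$ denotes the background covariant derivative. Let ${\cal H}$ be the Hessian of the classical action. Let $E_\mu=-D_\nu F_{\nu\mu}$, and let ${\cal E}$ map a scalar $\omega$ to $-ig[E_\mu,\omega]_\star$. Gauge invariance gives ${\cal H}D={\cal E}$. The gluon operator is $\Delta_\xi={\cal H}+DD^\dagger/\xi$, and the ghost operator $D^\dagger D$ does not depend on $\xi$.

Put $G=\Delta_1^{-1}$ and $G_0=(D^\dagger D)^{-1}$. From $\Delta_1D=DD^\dagger D+{\cal E}$ we get $GD=DG_0-G{\cal E}G_0$. Using this relation and its adjoint,
\[
D^\dagger GD=1-Y,\qquad Y=G_0\,\big(D^\dagger{\cal E}-{\cal E}^\dagger G{\cal E}\big)\,G_0 .
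\]
Hence $\det\Delta_\xi/\det\Delta_1=\det[1+(1/\xi-1)(1-Y)]$, which equals $\det(1+\eta Y)$ up to a constant. To second order in $B$,
\[
\Gamma_\xi-\Gamma_1=\frac\eta2\,\Tr G_0^2D^\dagger{\cal E}
-\frac\eta2\,\Tr G_0^2\,{\cal E}^\dagger G{\cal E}-\frac{\eta^2}4\,\Tr\big(G_0^2D^\dagger{\cal E}\big)^2 .
\]

For two photon legs each trace is a loop integral with the weight $\lambda(1-\cos k\cdot\pt)$, and $E=p^2PB$. The weight vanishes quadratically at $k=0$ and at $k=-p$. The last two traces contain $p^4$ times an integrand of degree $-6$, so they are $O(ap^2z\ln z)$.

In the first trace we may set $p=0$ everywhere except in $E$, with an error of the same order. The integrand is then the term linear in $b$ of $(k+b)\cdot E/(k+b)^4$. Its contribution to the self-energy is
\[
\eta\lambda p^2\int_k(1-\cos k\cdot\pt)\,\frac{\partial}{\partial k_\nu}\frac{k_\mu}{k^4}
=-\eta\lambda p^2\,\pt_\nu\int_k\frac{k_\mu\sin k\cdot\pt}{k^4}
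=-\frac{\eta\lambda p^2}{8\pi^2}\,\frac{\pt_\mu\pt_\nu}{\pt^2},
\]
where we integrated by parts in $d$ dimensions and used Identity B. This proves (\ref{idC}).

\end{document}
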